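\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\NBP}{\mathrm{NBP}}
\newcommand{\DBP}{\mathrm{DBP}}
\newcommand{\DAU}{\mathrm{DAU}}
\newcommand{\oi}{O(n^{-1/2})}
\newcommand{\oii}{O(n^{-1})}
\newcommand{\oiii}{O(n^{-3/2})}
\newcommand{\oiv}{O(n^{-2})}

\title{A short proof of the fourth-order accuracy\\ of the multiscale-double bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hypothesis that a normal mean vector lies in a region with smooth
boundary can be tested from bootstrap frequencies. Shimodaira (2014)
showed that the leading bias of the double bootstrap in this problem is
the surface Laplacian of the mean curvature of the boundary. He also
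showed that extrapolating the bootstrap variance to $-1$ leaves an error
of only $\oiv$, even if the restricted maximum likelihood estimate is
computed inexactly. We give a short proof of these results. One lemma
describes the distribution of any statistic close to the signed
distance. Applied three times, it yields the bootstrap probability, the
double bootstrap probability and the rejection probability. The Taylor
coefficients of shifted surfaces and contour surfaces, which occupy most
of the original proof, are never needed. All remainders are bounded,
including those from the tails.
\end{abstract}

\section{Introduction}

We observe
\[
 Y\sim N_{q+1}(\mu,I_{q+1}),\qquad q\ge1,
\]
and wish to test whether $\mu$ belongs to a closed region
$H\subset\mathbb{R}^{q+1}$. \citet{ET98} named this the problem of
regions. The sample size $n$ enters through the scale of $H$. For
instance, if $Y$ is $\sqrt n$ times a sample mean and the population
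mean is hypothesized to lie in the unit ball, then $H$ is the ball of
radius $\sqrt n$. A $p$-value is $k$-th order accurate if its test at
level $\alpha$ rejects with probability $\alpha+O(n^{-k/2})$ when $\mu$
is on the boundary $\partial H$.

Let $W$ be a standard normal vector in $\mathbb{R}^{q+1}$. The
\emph{bootstrap probability} at scale $\sigma>0$ is
\[
 \BP_{\sigma^2}(y)=P(y+\sigma W\in H).
\]
Its use as a $p$-value, with $\sigma=1$, goes back to \citet{Fel85}. It
is first-order accurate, with a bias governed by the mean curvature
$\gamma_1$ of $\partial H$ \citep{Efron85,ET98}. Two corrections reach
third order. The multiscale bootstrap of \citet{Shi02,Shi04,Shi08}
extrapolates in $\sigma^2$ to the value $-1$. The double bootstrap
probability (DBP) of \citet{ET98} calibrates BP by resampling from the
nearest point of $\partial H$, following the prepivoting idea of
\citet{Beran87}; see also \citet{Hall92} and \citet{LY05}.

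\citet{Shi14} combined the two corrections. With $\Phi$ the standard
normal distribution function and $z_\alpha=\Phi^{-1}(\alpha)$, his main
theorem states that, for $\mu\in\partial H$,
\begin{equation}\label{eq:main}
 P\bigl(\DBP_{1,\sigma^2}(Y)<\alpha\bigr)
 =\Phi\bigl(z_\alpha-(1+\sigma^2)\beta_3\bigr)+\oiv .
\end{equation}
Here $\beta_3=\oiii$ is half the Laplacian of $\gamma_1$ along
$\partial H$. The extrapolated $p$-value $\DAU=\DBP_{1,-1}$ is therefore
fourth-order accurate. His proof follows the Taylor coefficients of a
surface, up to degree four, through a change of tangent frame, a change
of metric, a variable shift along the normals, and the passage to
contour surfaces of BP. We know of no other proof. The later work of
\citet{TS17} on selective inference needs only second-order expansions
and refers to \citet{Shi14} for the fourth-order ones.

In this paper we replace those calculations by three observations.
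\begin{enumerate}
\item Each statistic involved is the signed distance plus a slowly
varying function $f$. Near any of its points, a contour of the statistic
is a surface parallel to $\partial H$, displaced by $\oii$. The
displacement affects a normal probability only through its mean, which
is a Laplacian of $f$.
\item Geometric quantities of order $n^{-3/2}$ are constant up to
$\oiv$, so it does not matter where they are evaluated.
\item The remaining curvature term is the average of the mean curvature
over a normal segment. It is therefore the same whether we resample from
$y$ and look at $\partial H$, or resample from $\partial H$ and look at
the contour through $y$.
\end{enumerate}
Together they give Lemma~\ref{lem:key}. From it we obtain
(\ref{eq:main}), the robustness of DAU, and the other expansions in
Theorems~1--6 of \citet{Shi14}, in a few lines each.

The results themselves are Shimodaira's, as is the idea of treating a
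rejection probability as one more bootstrap probability. The last step
in the proof of Lemma~\ref{lem:key} is a Cornish--Fisher calculation of
the kind made by \citet{ET98} and in his Theorem~1. Normal coordinates
around $\partial H$ were used for the third-order theory by
\citet{Shi04}, and the differential identities for the distance function
are classical \citep[Section~14.6]{GT83}. We define the methods in
Section~\ref{sec:methods}, collect the geometry in
Section~\ref{sec:geometry}, and state the main results in
Section~\ref{sec:analysis}. The Appendix contains all proofs.

\section{Bootstrap methods}\label{sec:methods}

\subsection{Asymptotic setting}\label{sec:setting}

Place the true mean $\mu\in\partial H$ at the origin, and write points
as $(u,v)\in\mathbb{R}^q\times\mathbb{R}$. We assume that, within a ball
about the origin whose radius is a fixed multiple of $\sqrt n$, the
region is $\{v\le-h(u)\}$, where
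\begin{equation}\label{eq:h}
 h(0)=0,\qquad \nabla h(0)=0,\qquad
 \sup\|\nabla^kh\|\le C_k\,n^{-(k-1)/2}\quad(k\ge2).
\end{equation}
Outside this ball $H$ is arbitrary.\footnote{\citet{Shi14} also allows
$h(0)=O(1)$ and $\nabla h(0)=\oii$. A translation and a rotation through
an angle $\oii$ reduce this to (\ref{eq:h}) and preserve all
probabilities. On the surface the rotation changes $u$ by $\oiii$ and
the height above the tangent plane by a factor $1+\oiv$, so the Taylor
coefficients of degrees two to four change by $\oiv$. His observation
point ends up $\oii$ from the $v$-axis, which changes $d$ and $\beta_1$
below by $\oiv$.}

Remainders are allowed to grow polynomially. A quantity depending on
variables $\xi$ is called $O(n^{-k/2})$ if for each fixed $K$ there is a
$C$ such that its absolute value is at most
\[
 Cn^{-k/2}(1+\|\xi\|)^C\qquad
 \text{whenever }\|\xi\|\le K\log n\text{ and }n\ge C.
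\]
For fixed $\xi$ this is the usual meaning. We write $A\simeq B$ for
$A-B=\oiv$. The level $\alpha$ and the scales are fixed,
$\bar\Phi=1-\Phi$, and $\phi=\Phi'$.

A function has \emph{weight} $j$ if it equals $n^{-j/2}f_*(y/\sqrt n)$,
where each derivative of $f_*$, including $f_*$ itself, is bounded
uniformly in $n$ on a fixed ball about the origin. Weights add under
multiplication, and differentiation raises the weight by one. In
particular,
\begin{equation}\label{eq:freeze}
 f(y)\simeq f(0)\qquad\text{if $f$ has weight }3 .
\end{equation}

Let $d(y)$ be the signed distance to $\partial H$, positive outside $H$.
After shrinking the space by $\sqrt n$, the boundary is a graph with
uniformly bounded derivatives. The inverse function theorem, applied to
the map (boundary point, distance along the normal) $\mapsto y$, then
shows that $d$ has weight $-1$. Near the origin $\nu=\nabla d$ is a unit
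vector, constant along each normal line, and the nearest point of
$\partial H$ is $\hat\mu(y)=y-d(y)\nu(y)$. Composition with $\hat\mu$
preserves weights.

The level surfaces of $d$ are the surfaces parallel to $\partial H$. By
\emph{coordinates at $y$} we mean Cartesian coordinates $(u,v)$ with
origin $y$ and $v$-axis along $\nu(y)$. In them the level surface
through $y$ is a graph $v=-h_y(u)$. By the implicit function theorem,
$h_y$ satisfies (\ref{eq:h}) with constants independent of $y$. Put
$D=\frac12\nabla^2h_y(0)$, let $\Delta$ be the Laplacian, and define
\[
 \gamma_j(y)=\Tr D^j\ \ (j=1,2,3),\qquad
 \gamma_4(y)=\tfrac1{24}\Delta^2h_y(0),\qquad
 Lf(y)=\tfrac12\Delta_u\bigl[f(u,-h_y(u))\bigr]_{u=0}.
\]
Thus $\gamma_1$ is the mean curvature and $L$ is half the surface
Laplacian. The coefficients in the expansions are
\begin{equation}\label{eq:beta}
\begin{gathered}
 \beta_1(y)=\gamma_1(\hat\mu)-d(y)\gamma_2(\hat\mu)
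   +\tfrac43d(y)^2\gamma_3(\hat\mu),\qquad \hat\mu=\hat\mu(y),\\
 \beta_2=3\gamma_4-\gamma_1\gamma_2-\tfrac43\gamma_3,\qquad
 \beta_3=L\gamma_1 .
\end{gathered}
\end{equation}
We shall see that $\beta_2$ and $\beta_3$ have weight 3. From now on
these two symbols denote their values at the origin. By
(\ref{eq:freeze}), evaluating them at $\hat\mu(y)$ would change nothing
below.

\subsection{Multiscale bootstrap}

Write $Z_{\sigma^2}(y)=\sigma\bar\Phi^{-1}(\BP_{\sigma^2}(y))$. The
normalized bootstrap probability is
$\NBP_{\sigma^2}=\bar\Phi(Z_{\sigma^2})$.

\begin{theo}[Expansion of BP]\label{thm:bp}
For $\sigma>0$,
\begin{equation}\label{eq:bp}
 Z_{\sigma^2}(y)\simeq d(y)+\sigma^2\beta_1(y)+\sigma^4\beta_2 .
\end{equation}
\end{theo}

For $\sigma^2\le0$, define $Z_{\sigma^2}$ by the right-hand side of
(\ref{eq:bp}). The approximately unbiased $p$-value is
$\mathrm{AU}=\NBP_{-1}$.

\subsection{Multiscale-double bootstrap}\label{sec:dbp}

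For a centre $\tilde\mu\in\partial H$ and scales $\tau,\sigma>0$, let
\[
 \DBP_{\tau^2,\sigma^2}(y;\tilde\mu)
 =P\bigl(\BP_{\sigma^2}(\tilde\mu+\tau W)\le\BP_{\sigma^2}(y)\bigr).
\]
The double bootstrap probability $\DBP_{\tau^2,\sigma^2}(y)$ uses
$\tilde\mu=\hat\mu(y)$. Other centres represent an error in computing
$\hat\mu$.

\begin{theo}[Expansion of DBP]\label{thm:dbp}
With $(y,\tilde\mu)$ as the variables,
\begin{equation}\label{eq:dbp}
 \tau\bar\Phi^{-1}\bigl(\DBP_{\tau^2,\sigma^2}(y;\tilde\mu)\bigr)
 \simeq d(y)-\tau^2\beta_1(y)-\tau^4\beta_2-\tau^2\sigma^2\beta_3
 -(\tau^2+\sigma^2)\kappa,
\end{equation}
where
$\kappa=\gamma_1(\tilde\mu)-\gamma_1(\hat\mu)
 -d(y)\{\gamma_2(\tilde\mu)-\gamma_2(\hat\mu)\}$.
In particular, $\kappa=0$ when $\tilde\mu=\hat\mu(y)$.
\end{theo}

The right-hand side of (\ref{eq:dbp}) is affine in $\sigma^2$, and
\citet{Shi14} uses it to define DBP for $\sigma^2\le0$. One may instead
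fit a least squares line to the left-hand side at two or more fixed
positive values of $\sigma^2$ and extrapolate. The result is a fixed
linear combination of those values, so it also satisfies (\ref{eq:dbp}).
Our results cover both definitions. We set $\DAU=\DBP_{1,-1}$. Far from
the origin, where these formulas may be undefined, any measurable choice
is allowed.

\section{Geometry of parallel surfaces}\label{sec:geometry}

For points $x,y$ on one normal line, let
\[
 m(x,y)=\int_0^1\gamma_1\bigl(y+r(x-y)\bigr)\,dr=m(y,x)
\]
be the average mean curvature of the parallel surfaces between them. The
next lemma is all the geometry we need.

\begin{lemm}\label{lem:geo}
\textup{(i)} The functions $\gamma_1,\gamma_2,\gamma_3,\gamma_4,\beta_1$
have weights $1,2,3,3,1$, and $L$ raises weights by two.

\textup{(ii)} $L\gamma_1=6\gamma_4-2\gamma_1\gamma_2-4\gamma_3$.

\textup{(iii)} If $x=y-\ell\nu(y)$, then
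$m(x,y)\simeq\gamma_1(y)+\ell\gamma_2(y)+\frac43\ell^2\gamma_3(y)$.
In particular, $m(y,\hat\mu(y))\simeq\beta_1(y)$.
\end{lemm}

\section{Asymptotic analysis}\label{sec:analysis}

\subsection{Statistics close to the signed distance}

Let $f$ have weight 1. Along a normal line, $d+f$ has derivative
$1+\oii$. Hence, for $\|x\|+|c|\le K\log n$ and large $n$, the normal
line through $x$ contains exactly one point $y$ near the origin with
\begin{equation}\label{eq:y}
 d(y)+f(y)=c .
\end{equation}
It satisfies $\|y\|\le C(1+\|x\|+|c|)$.

\begin{lemm}\label{lem:key}
Let $T$ be a measurable function with $T\simeq d+f$, where $f$ has
weight 1, and let $\tau>0$. Put
$Q(x,c)=\tau\Phi^{-1}\bigl(P(T(x+\tau W)\le c)\bigr)$, and define $y$ by
(\ref{eq:y}). Then
\begin{equation}\label{eq:key}
 Q(x,c)\simeq d(y)-d(x)-\tau^2m(x,y)-\tau^4\beta_2-\tau^2Lf(0).
\end{equation}
In particular, suppose that $x\in\partial H$ and $f=a\beta_1+b$, with
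$a\in\mathbb{R}$ fixed and $b=\oi$ a constant. Then
\begin{equation}\label{eq:null}
 Q(x,c)\simeq c-b-(a+\tau^2)\beta_1(y)-\tau^4\beta_2-a\tau^2\beta_3 .
\end{equation}
Both formulas also hold with $T<c$ in place of $T\le c$.
\end{lemm}

Formula (\ref{eq:null}) explains the role of negative variance. Only the
term $\beta_1(y)$ depends on the centre $x$, and its coefficient
vanishes when $a=-\tau^2$.

\subsection{Accuracy of the bootstrap tests}

In the following two theorems $\mu\in\partial H$, $0<\alpha<1$ and
$\sigma^2\in\mathbb{R}$. All curvatures are evaluated at $\mu$.

\begin{theo}[Accuracy of BP and AU]\label{thm:accbp}
\begin{align*}
 P\bigl(\NBP_{\sigma^2}(Y)<\alpha\bigr)\simeq\Phi\Bigl[z_\alpha
 &+(1+\sigma^2)\bigl(\gamma_1+z_\alpha\gamma_2
   +\tfrac43z_\alpha^2\gamma_3-\gamma_1\gamma_2\bigr)\\
 &+(1+\sigma^2)^2\bigl(3\gamma_4-\tfrac43\gamma_3\bigr)
   -\tfrac43\sigma^2\gamma_3\Bigr].
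\end{align*}
So the bias is $\oi$ for BP and $\oiii$ for AU.
\end{theo}

\begin{theo}[Accuracy of DBP and DAU]\label{thm:main}
\[
 P\bigl(\DBP_{1,\sigma^2}(Y)<\alpha\bigr)
 =\Phi\bigl(z_\alpha-(1+\sigma^2)\beta_3\bigr)+\oiv,
\]
where $\beta_3=L\gamma_1=6\gamma_4-2\gamma_1\gamma_2-4\gamma_3$. So the
bias of $\DBP_{1,1}$ is $\oiii$, and
\[
 P\bigl(\DAU(Y)<\alpha\bigr)=\alpha+\oiv .
\]
The last equation remains true if DAU is computed from any measurable
centre $\tilde\mu(y)\in\partial H$ with $\|\tilde\mu(y)-\hat\mu(y)\|$
bounded.
\end{theo}

Theorem~\ref{thm:bp} contains Theorems~1 and~2 of \citet{Shi14}, and
Theorems~\ref{thm:dbp} and~\ref{thm:accbp} are his Theorems~4 and~5.
Theorem~\ref{thm:main} is his Theorem~6 together with the robustness of
DAU. Its case $\sigma^2=-1$ also gives his Theorem~3, the fourth-order
accuracy of $\bar\Phi(d-\beta_1-\beta_2+\beta_3)$.

\appendix
\section*{Appendix}

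\begin{proof}[Proof of Lemma~\ref{lem:geo}]
Work in coordinates at $y$ and write $h=h_y$. Differentiating
$\|\nabla d\|^2=1$ once and then again gives
\[
 (\nabla^2d)\nu=0,\qquad \partial_\nu\nabla^2d=-(\nabla^2d)^2 .
\]
Differentiating $d(u,-h(u))=d(y)$ twice at $u=0$ gives
$\nabla_u^2d=2D$. Hence $\gamma_j=\Tr(\frac12\nabla^2d)^j$ has weight
$j$ for $j\le3$, and $\beta_1$ has weight 1. By the chain rule,
\[
 Lf=\tfrac12\{\Delta f-\nu^T(\nabla^2f)\nu\}-\gamma_1\,\nu\cdot\nabla f,
\]
so $L$ raises weights by two. The weight of $\gamma_4$ will follow from
(ii).

The mean curvature of the graph at $(u,-h(u))$ is half the divergence of
$\nabla h/(1+\|\nabla h\|^2)^{1/2}$. Through degree three in $u$, this
vector field equals $\nabla h-4\|Du\|^2Du$. Through degree two, the mean
curvature is therefore
\[
 \tfrac12\Delta h-4u^TD^3u-2(\Tr D)\,u^TD^2u .
\]
Applying $\frac12\Delta$ at $u=0$ proves (ii).

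Finally, the equation for $\partial_\nu\nabla^2d$ gives
$\partial_\nu\gamma_1=-2\gamma_2$ and $\partial_\nu\gamma_2=-4\gamma_3$.
The third derivatives of $\gamma_1$ are $\oiv$, so
\[
 \gamma_1(y-r\ell\nu(y))\simeq
 \gamma_1(y)+2r\ell\gamma_2(y)+4r^2\ell^2\gamma_3(y).
\]
Integrating over $0\le r\le1$ proves the first formula in (iii). For the
second, apply the first to the pair $(y,\hat\mu(y))$, for which
$\ell=-d(y)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Use coordinates at $y$, and write $h=h_y$, $\gamma_j=\gamma_j(y)$ and
$\ell=d(y)-d(x)$. Then $x+\tau W=(U,V-\ell)$, where
$U\sim N_q(0,\tau^2I_q)$ and $V\sim N(0,\tau^2)$ are independent.

\medskip\noindent\emph{Step 1: the contour.}
Let $F=d+f$ and $g(u)=f(u,-h(u))-f(y)$, where $f(y)$ is the value at the
point $y$. Then
\[
 F(u,-h(u))=c+g(u),\qquad g=\oii,\qquad \partial_vF=1+\oii .
\]
The last equation holds because
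$\partial_vd=\nu\cdot\nu(y)=1-\frac12\|\nu-\nu(y)\|^2$ and
$\nabla\nu=\oi$. It follows that $F(u,-h(u)-g(u))\simeq c$. Let $X$ be
the sum of the Taylor polynomials at $0$ of $h$, to degree four, and of
$g$, to degree two. Then $X\simeq h+g$, and so
\[
 T(u,v)-c=\{1+\oii\}\{v+X(u)\}+\oiv .
\]
Thus, for any fixed $K'$ and for $\|u\|,|v|\le K'\log n$,
\begin{equation}\label{eq:sign}
 \text{$T(u,v)-c$ has the sign of $v+X(u)$ whenever }|v+X(u)|>\rho(u),
\end{equation}
where $\rho(u)=Cn^{-2}(1+\|x\|+|c|+\|u\|)^C$ and $C$ is large enough. No
power of $|v|$ is needed in $\rho$, since for $|v|\ge1$ both expressions
have the sign of $v$.

\medskip\noindent\emph{Step 2: moments.}
The polynomial $X$ has three parts:
\begin{itemize}
\item the quadratic form $u^TDu$, with coefficients $\oi$;
\item the linear term of $g$ and the cubic term of $h$, which are odd
and have coefficients $\oii$;
\item the quadratic term of $g$ and the quartic term of $h$, with
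coefficients $\oiii$.
\end{itemize}
The mean of $X(U)$ is therefore
\[
 k=\tau^2\gamma_1+3\tau^4\gamma_4+\tau^2Lf(y).
\]
The first two parts are uncorrelated, by parity. So, up to $\oiv$, the
central moments of $X(U)$ are those of $U^TDU$. Diagonalizing $D$ writes
this form as a linear combination of independent $\chi^2_1$ variables,
whose second and third cumulants are $2$ and $8$. For either sign in
$\delta=\{X(U)-k\pm\rho(U)\}/\tau$, we obtain
\begin{equation}\label{eq:mom}
 E\delta\simeq0,\qquad E\delta^2\simeq2\tau^2\gamma_2,\qquad
 E\delta^3\simeq8\tau^3\gamma_3,\qquad E\delta^4\simeq0 .
\end{equation}

\medskip\noindent\emph{Step 3: integration.}
Put $z=(\ell-k)/\tau$, and let $p$ be the probability of $T\le c$ or of
$T<c$. Both $|z|$ and $|\ell|$ are at most a constant times $\log n$. We
can therefore fix $K'$ so that the event
$\max(\|U\|,|V-\ell|)>K'\log n$ has probability at most $n^{-4}\phi(z)$.
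Use (\ref{eq:sign}) and integrate over $V$. Up to an error
$2n^{-4}\phi(z)$, this places $p$ between the two values of
\[
 E\bigl[\Phi(z-\delta);\ \|U\|\le K'\log n\bigr].
\]
On this range of $U$ we have $(1+|z|)|\delta|\le1$ for large $n$. Under
that condition Taylor's theorem gives
\begin{equation}\label{eq:taylor}
 \Phi(z-\delta)=\Phi(z)-\phi(z)
 \bigl\{\delta+\tfrac12z\delta^2+\tfrac16(z^2-1)\delta^3+R\bigr\},
 \qquad |R|\le C(1+|z|)^3\delta^4 .
\end{equation}
By the Cauchy--Schwarz inequality, the restriction on $U$ does not
affect (\ref{eq:mom}). Hence
\[
 p=\Phi(z)-\phi(z)\{e+\oiv\},\qquad
 e=\tau^2\gamma_2z+\tfrac43\tau^3\gamma_3(z^2-1)=\oii .
\]
Apply (\ref{eq:taylor}) again with the nonrandom values
$\delta=e\pm\rho(0)$, enlarging the constant in $\rho$ if necessary.
Since $e^2\simeq0$, this places $p$ between the two values
$\Phi(z-e\mp\rho(0))$. Thus $\Phi^{-1}(p)\simeq z-e$. Using
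$\tau z=\ell-k=\ell-\tau^2\gamma_1+\oiii$, we get
\begin{align*}
 Q(x,c)&\simeq\ell-k-\tau^2\gamma_2(\ell-\tau^2\gamma_1)
   -\tfrac43\tau^2\gamma_3(\ell^2-\tau^2)\\
 &=\ell-\tau^2\bigl(\gamma_1+\ell\gamma_2+\tfrac43\ell^2\gamma_3\bigr)
   -\tau^4\bigl(3\gamma_4-\gamma_1\gamma_2-\tfrac43\gamma_3\bigr)
   -\tau^2Lf(y).
\end{align*}
The first bracket is $m(x,y)+\oiv$ by Lemma~\ref{lem:geo}(iii). The
second bracket and $Lf$ have weight 3, so (\ref{eq:freeze}) lets us
evaluate them at the origin. This proves (\ref{eq:key}).

If $x\in\partial H$, then $d(x)=0$ and $x=\hat\mu(y)$, so
$m(x,y)\simeq\beta_1(y)$ by the symmetry of $m$. For $f=a\beta_1+b$,
equation (\ref{eq:y}) gives $d(y)=c-b-a\beta_1(y)$. Also
$Lf(0)=a\beta_3$, because $\beta_1=\gamma_1$ on $\partial H$.
Substitution in (\ref{eq:key}) gives (\ref{eq:null}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bp}]
Since $H=\{d\le0\}$, we use (\ref{eq:key}) with $T=d$, $f=0$, $c=0$ and
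$\tau=\sigma$. The point defined by (\ref{eq:y}) is $\hat\mu(x)$, and so
\[
 Z_{\sigma^2}(x)=-Q(x,0)\simeq
 d(x)+\sigma^2m(x,\hat\mu(x))+\sigma^4\beta_2 .
\]
Now apply Lemma~\ref{lem:geo}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dbp}]
By definition,
\[
 1-\DBP_{\tau^2,\sigma^2}(y;\tilde\mu)
 =P\bigl(Z_{\sigma^2}(\tilde\mu+\tau W)<Z_{\sigma^2}(y)\bigr).
\]
By Theorem~\ref{thm:bp}, we may use (\ref{eq:null}) with
$T=Z_{\sigma^2}$, $a=\sigma^2$, $b=\sigma^4\beta_2$, $x=\tilde\mu$ and
$c=Z_{\sigma^2}(y)$. Call the point defined by (\ref{eq:y}) $\tilde y$.
Then
\[
 d(\tilde y)+\sigma^2\beta_1(\tilde y)=c-b\simeq d(y)+\sigma^2\beta_1(y).
\]
Since $\nabla\beta_1=\oii$, this implies $d(\tilde y)=d(y)+\oii$. As
$\hat\mu(\tilde y)=\tilde\mu$, equations (\ref{eq:beta}) and
(\ref{eq:freeze}) give $\beta_1(\tilde y)\simeq\beta_1(y)+\kappa$. Up to
$\oiv$, the right-hand side of (\ref{eq:null}) is thus
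\[
 d(y)+\sigma^2\beta_1(y)-(\sigma^2+\tau^2)\{\beta_1(y)+\kappa\}
 -\tau^4\beta_2-\sigma^2\tau^2\beta_3,
\]
which is (\ref{eq:dbp}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:accbp}]
The test rejects when $Z_{\sigma^2}(Y)>-z_\alpha$. Use (\ref{eq:null})
with $x=0$, $\tau=1$, $c=-z_\alpha$, $a=\sigma^2$ and
$b=\sigma^4\beta_2$. The rejection probability is
\[
 \Phi\bigl[z_\alpha+(1+\sigma^2)\beta_1(y)+(1+\sigma^4)\beta_2
 +\sigma^2\beta_3\bigr]+\oiv,
\]
where $\hat\mu(y)=0$ and $d(y)=-z_\alpha-\sigma^2\gamma_1+\oii$. It
remains to substitute
\[
 \beta_1(y)\simeq\gamma_1+z_\alpha\gamma_2+\sigma^2\gamma_1\gamma_2
 +\tfrac43z_\alpha^2\gamma_3,\qquad
 \beta_3=2\beta_2-\tfrac43\gamma_3,
\]
and the definition of $\beta_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The test rejects when $T(Y)>-z_\alpha$, where
$T=\bar\Phi^{-1}(\DBP_{1,\sigma^2})$. By (\ref{eq:dbp}),
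\[
 T\simeq d-\beta_1-\beta_2-\sigma^2\beta_3 .
\]
Use (\ref{eq:null}) with $x=0$, $\tau=1$, $a=-1$ and
$b=-\beta_2-\sigma^2\beta_3$. The terms in $\beta_1$ and $\beta_2$
cancel, leaving
\[
 \Phi^{-1}\bigl(P(T(Y)\le c)\bigr)\simeq c+(1+\sigma^2)\beta_3 .
\]
Taking $c=-z_\alpha$ gives the rejection probability, and
Lemma~\ref{lem:geo}(ii) gives the formula for $\beta_3$. When
$\sigma^2=-1$, the coefficient of $\kappa$ in (\ref{eq:dbp}) is zero.
The statistic computed from $\tilde\mu(y)$ then has the same expansion
as $T$, and the same argument applies to it.
\end{proof}

\end{document}
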